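# Tame filtrations and the shuffle product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Olshanskii proved that every tame filtration of an associative or Lie algebra is induced by the degree filtration of a finitely generated algebra. Up to equivalence, two generators suffice, and for a constructive filtration of an associative algebra the larger algebra can be finitely presented. We give a short proof of all these statements by means of one algebra of operators, in which degrees are estimated by applying an operator to the identity element. The proof is the same for associative and Lie algebras, so it also gives an undistorted version of Higman's embedding theorem for Lie algebras.

## 0. Introduction

Fix a field $F$. We work in one of three classes of $F$-algebras: unital associative, associative without a required identity, or Lie. In the first class, subalgebras and homomorphisms are unital. We write $a\circ b$ for the product, be it $ab$ or $[a,b]$.

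A *filtration* $\beta=\{B_n\}$ of $B$ is a chain of subspaces $B_0\subset B_1\subset\cdots$ with union $B$ and with $B_k\circ B_l\subset B_{k+l}$. The *degree* of $b$ is the least $n$ with $b\in B_n$. A *$\beta$-basis* is a basis of $B$ containing a basis of each $B_n$. The filtration is *tame* if $\dim B_n<c^n$ for some $c$ and all $n\ge1$. We write $\beta\sim\beta'$ if $B_n\subset B'_{tn}$ and $B'_n\subset B_{tn}$ for some integer $t\geq1$ and all $n$.

An algebra $A$ with a finite generating set carries the *degree filtration* $\alpha=\{A_n\}$, where $A_n$ is spanned by the products of at most $n$ generators. A subalgebra $B$ inherits the filtration $\alpha\cap B=\{A_n\cap B\}$. Since $A_0=F1$ in the unital class and $A_0=0$ in the other two, we assume that $B_0$ has the same form. This is necessary for $\beta\sim\alpha\cap B$.

Which filtrations are inherited from finitely generated algebras, and which from finitely presented ones? The answers are as follows.

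*(i) A filtration $\beta$ of $B$ is tame if and only if $\beta=\alpha\cap B$ for some finitely generated algebra $A\supset B$.*

*(ii) It is tame if and only if $\beta\sim\alpha\cap B$ for some 2-generator algebra $A\supset B$.*

*(iii) If $F$ is finitely generated over its prime subfield and $\beta$ is constructive (see Subsection 3.3), then $A$ in (i) and (ii) can be chosen finitely presented.*

Bahturin and Olshanskii proved (i) and (ii) in [BO, Theorems 7 and 9]. They proved (iii) for unital associative algebras, up to equivalence and with no bound on the number of generators [BO, Theorem 14]. These results refine the embedding theorems of Malcev [Ma], Shirshov [Sh] and Belyaev [Be]. Their prototypes for groups are due to Olshanskii [Ol].

The proofs of (i) and (ii) in [BO] use Gröbner–Shirshov bases, with an analysis of Shirshov's bracketing in the Lie case. The proof of (iii) adds length estimates to Murskii's embedding of semigroups [Mu] and to Belyaev's chain of embeddings. We use none of these tools. We rely only on the Poincaré–Birkhoff–Witt theorem and on the fact that a nonempty recursively enumerable set is the range of a total function computed by a Turing machine.

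On the way to (iii) we prove the following.

*(iv) Over a field as in (iii), every finitely generated algebra with a recursively enumerable set of defining relations embeds in a finitely presented algebra, with all degrees preserved.*

For unital associative algebras, with degrees preserved up to a constant factor, this is [BO, Theorem 13]. For Lie algebras, the analogue of Higman's theorem [Hi] was studied by Bokut' [Bo] and Kukin [K2]. It is treated as open in [BO] and [Ch] (see also [KS]), and we know of no later solution.

Several ingredients come from earlier work. The operators of Section 1 are an associative form of the wreath product of Lie algebras in [PRS] and [Si]. Storing countably many elements as the values of one function in a wreath product is an idea of B. H. and H. Neumann [NN]; Alahmadi, Alsulami, Jain and Zelmanov [AAJZ] used it for algebras. Simulating computations by commutators is a familiar method; see [K1] and [KS]. Our relations (5) play the part of Belyaev's relations for a homomorphism [Be], and padding the input of a machine is a standard device.

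## 1. Operators on functions of words

In this section we place a filtered algebra $B$ inside a filtered algebra of operators $E$ without changing degrees. Every upper bound on $A_n\cap B$ will come from this embedding.

### 1.1. Associative envelopes

**Lemma 1.** *Every filtered algebra $B$ lies in a unital associative algebra $R$ (as a Lie subalgebra in the Lie case) that has a filtration with $R_0=F1$ and $R_n\cap B=B_n$ for all $n$.*

*Proof.* If $B$ is associative, take $R=B$ in the unital class, and $R=F1\oplus B$, $R_n=F1\oplus B_n$ otherwise.

If $B$ is a Lie algebra, take $R=U(B)$ and order a $\beta$-basis. Let $R_n$ be spanned by the products of basis elements whose degrees add up to at most $n$. The substitution $bb'=b'b+[b,b']$ does not increase this sum, so $R_n$ is spanned by the ordered products of this kind. By the Poincaré–Birkhoff–Witt theorem, all ordered products are linearly independent. Hence $R_n\cap B=B_n$. ∎

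### 1.2. The shuffle product

Let $W$ be a free monoid on a finite alphabet, or a direct product of two such monoids. Denote the empty word by $\varepsilon$ and the length of $u$ by $|u|$. For $u=x_1\cdots x_n$ and $S\subset\{1,\dots,n\}$, let $u_S$ be the word formed by the letters in the positions $S$, and let $S'$ be the complement of $S$. On the space $R^W$ of all functions $W\to R$ define
$$(fg)(u)=\sum_S f(u_S)\,g(u_{S'}).$$
Interchanging two adjacent commuting letters of $u$ only permutes the summands, so the product is well defined. It is associative, because both bracketings of a triple product give the sum over all partitions of the positions into three labelled parts.

We identify $a\in R$ with the function equal to $a$ at $\varepsilon$ and to $0$ elsewhere. Then
$$(af)(u)=af(u),\qquad (fa)(u)=f(u)a. \tag{1}$$
In particular, $R^W$ is unital. Identifying each function with the operator of left multiplication by it, we obtain
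$$B\subset R\subset R^W\subset E=\operatorname{End}_F(R^W).$$

For a letter $x$, define $\partial_x\in E$ by $\partial_x(f)(u)=f(ux)$. This operator kills $R$. It is a derivation of $R^W$, since the last position of $ux$ belongs to exactly one of $S$ and $S'$. Thus $[\partial_x,f]=\partial_x(f)$ in $E$, and for $w=x_1\cdots x_n$,
$$[\partial_{x_1},[\partial_{x_2},\dots[\partial_{x_n},f]\dots]]\quad\text{is the function}\quad u\mapsto f(uw). \tag{2}$$

For $n\geq0$ put
$$M_n=\{f\in R^W\mid f(u)\in R_{n+|u|}\text{ for all }u\},\qquad E_n=\{T\in E\mid T(M_k)\subset M_{k+n}\text{ for all }k\ge0\}.$$
Clearly $1\in E_0$, $E_kE_l\subset E_{k+l}$ and $\partial_x\in E_1$. Since $|u_S|+|u_{S'}|=|u|$, we have $M_nM_k\subset M_{n+k}$, that is, $M_n\subset E_n$.

**Lemma 2.** *Let $A$ be a finitely generated algebra in the class of $B$. Let $\iota:B\to A$ and $\rho:A\to E$ be homomorphisms such that $\rho\iota$ is the inclusion $B\subset E$ and $\rho$ sends the generators into $E_1$. Then $\iota$ is an embedding, and $A_n\cap B\subset B_n$ for all $n$.*

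*Proof.* The map $\iota$ is injective because $\rho\iota$ is. If $\iota(b)\in A_n$, then $b\in\rho(A_n)\subset E_n$. Applying the operator $b$ to $1\in M_0$ gives $b\in M_n$. Evaluating at $\varepsilon$ gives $b\in R_n\cap B=B_n$. ∎

## 2. Tame filtrations as restrictions of degree filtrations

We give two constructions. The first realizes a tame filtration exactly, and the second reduces the number of generators to two.

### 2.1. Finitely many generators

**Proposition 1.** *If $\beta$ is tame, then $B$ embeds in a finitely generated algebra $A$ with $A_n\cap B=B_n$ for all $n$.*

*Proof.* Choose an integer $c\geq2$ with $\dim B_n<c^n$ for $n\ge1$. Let $W$ be free on the union of two disjoint alphabets $X'$ and $X''$, each with $c^2$ letters. A *name* is a letter of $X'$ followed by a word in $X''$. If $w$ is a name and $u\neq\varepsilon$, then $uw$ is not a name.

For $n\ge2$ there are $c^{2(n-1)}\ge c^n$ names of length $n-1$. So we can give distinct names $w_b$, with $|w_b|=\deg b-1$, to all elements $b$ of degree at least $2$ in a $\beta$-basis. Define $f(w_b)=b$, and let $f$ vanish on all other words. Then $f\in M_1$.

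Let $A\subset E$ be generated, in the class of $B$, by $f$, the operators $\partial_x$, and the basis elements of degree $1$. The function $u\mapsto f(uw_b)$ equals $b$ at $\varepsilon$ and vanishes elsewhere. By (2), $b$ is therefore a commutator of $|w_b|+1=\deg b$ generators. Hence $B_n\subset A_n$. All the generators lie in $E_1$, so Lemma 2 gives $A_n\cap B\subset B_n$. ∎

### 2.2. Two generators

**Proposition 2.** *Every finitely generated algebra $C$ embeds in a 2-generator algebra $A$ so that $A_n\cap C\subset C_n\subset A_{tn}$ for some $t$ and all $n$.*

*Proof.* Adding zeros if necessary, index the generators of $C$ as $a_i$, $i\in\mathbb Z/m\mathbb Z$, with $m\geq2$ even. Apply Section 1 to $C$ with its degree filtration, taking $W$ free on letters $x_i$, $i\in\mathbb Z/m\mathbb Z$. Write $\partial_i=\partial_{x_i}$, and extend functions on $W$ linearly to the free algebra $F[W]$.

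Let $\delta$ be the derivation of $F[W]$ with $\delta x_i=x_{i+1}$, and define $\theta\in E$ by $\theta(g)(u)=-g(\delta u)$. Since $\delta$ preserves length, $\theta\in E_0$. Each summand of $\delta u$ changes one position of $u$, and this position lies in exactly one of $S$ and $S'$. Hence $\theta$ is a derivation of $R^W$, and $[\theta,g]=\theta(g)$ for $g\in R^W$. Moreover $[\theta,\partial_i]=\partial_{i+1}$, because
$$[\theta,\partial_i](g)(u)=-g(\delta(u)x_i)+g(\delta(ux_i))=g(ux_{i+1}).$$

Define $f\in M_1$ by $f(x_ix_j)=(-1)^ia_{i+j}$, with $f=0$ on words of length other than $2$. Since $f(x_{i+1}x_j)+f(x_ix_{j+1})=0$, we have $[\theta,f]=0$.

Let $A$ be generated by $\theta$ and $y=\partial_0+f$. Then
$$(\operatorname{ad}\theta)^i\,y=\partial_i\quad(1\le i\le m),\qquad f=y-\partial_m,\qquad a_j=[\partial_0,[\partial_j,f]], \tag{3}$$
where $\partial_m=\partial_0$ and the last equality follows from (2). Thus $a_j\in A_t$ for $t=3(m+1)$, and $C_n\subset A_{tn}$. Since $\theta,y\in E_1$, Lemma 2 gives the other inclusion. ∎

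**Theorem 1.** *For a filtration $\beta$ of an associative or Lie algebra $B$ over any field, the following are equivalent:*

1. *$\beta$ is tame;*
2. *$\beta=\alpha\cap B$, where $\alpha$ is a degree filtration of a finitely generated algebra $A\supset B$;*
3. *$\beta\sim\alpha\cap B$, where $\alpha$ is a degree filtration of a 2-generator algebra $A\supset B$.*

*Here $A$ is in the class of $B$. If $B$ is a Lie algebra, the equivalence also holds with $A$ associative and $B$ a Lie subalgebra of $A$.*

*Proof.* Proposition 1 gives 1⇒2, and Proposition 2 gives 2⇒3. An associative or Lie algebra with $d$ generators satisfies $\dim A_n\le(d+1)^n$, so each of 2 and 3 implies 1.

For the last claim, replace a Lie algebra $A$ by $U(A)$. The filtration of Lemma 1 on $U(A)$ is the degree filtration for the same generators, and it induces $\alpha$ on $A$. ∎

## 3. Embeddings in finitely presented algebras

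From now on, $F$ is the field of fractions of the subring generated by a finite set $\Lambda\ni-1$. Its elements are written as quotients of integer polynomials in $\Lambda$.

In Subsections 3.1 and 3.2, $C$ is an algebra with generators $a_1,\dots,a_k$ and a recursively enumerable set of defining relations. We encode the relations as words and let a machine produce these words on a tape of fixed length. Fixing the length is what controls the degrees.

### 3.1. Programs and a machine

Put $a_0=1$ in the unital class and $a_0=0$ otherwise. Consider the following *commands*, which act on tuples $(r_0,\dots,r_k,p,s)$ of elements of an algebra containing $a_1,\dots,a_k$:
$$p\leftarrow r_j,\qquad p\leftarrow a_i\circ p,\qquad p\leftarrow\lambda p,\qquad s\leftarrow s+p.$$
Here $0\le j\le k$, $1\le i\le k$ and $\lambda\in\Lambda$, and each command changes only the indicated entry. Let $\Sigma$ consist of these commands and a command $\square$ that does nothing. Every command commutes with the entrywise action of any derivation that kills $a_1,\dots,a_k$.

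A *program* is a word $\omega$ in $\Sigma$. Let $\omega(\mathbf a)$ be the result of applying its commands, from left to right, to
$$\mathbf a=(a_0,\dots,a_k,0,0).$$
The last entry of $\omega(\mathbf a)$ is a polynomial in the $a_i$, which we denote by $\operatorname{val}\omega$. All entries of $\omega(\mathbf a)$ have degree at most $|\omega|+1$.

After clearing denominators, and using the Jacobi identity in the Lie case, any relation becomes a sum of terms
$$\lambda_1\cdots\lambda_e\;a_{i_1}\circ(a_{i_2}\circ(\cdots\circ a_j)),\qquad \lambda_1,\dots,\lambda_e\in\Lambda.$$
Such a sum is the value of a program which builds each term in $p$ and adds it to $s$. This translation is effective. Hence there is a computable sequence of programs $\omega_0,\omega_1,\dots$, not using $\square$, such that
$$C=\langle a_1,\dots,a_k\mid \operatorname{val}\omega_n=0,\ n\geq0\rangle.$$

Take a deterministic Turing machine with tape alphabet $\Gamma\supset\Sigma\sqcup\{\#,*,\flat\}$, initial state $q_0$ and final state $h$, which works as follows on a finite tape that it cannot extend.

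- It checks that the initially scanned cell is the last cell of a segment of the form $\#\,{*}^n\,\square^m\,\flat$.
- It computes $\omega_n$ between the two markers, using $\square$ as the blank, and leaves the segment in the form $\#\,\omega_n\,\square^l\,\flat$.
- It returns to $\flat$, replaces it by $\square$, and enters the state $h$ without moving.

If the check fails or the computation runs out of room, the machine stops in a state other than $h$. For each $n$, it succeeds when $m$ is large enough.

Let $\overline\Gamma$ be a copy of $\Gamma$, and let $W$ be the direct product of the free monoids on $\Gamma$ and $\overline\Gamma$. Record a tape $x_1\cdots x_N$ with the head on cell $i$ as
$$x_1\cdots x_i\,\overline x_N\cdots\overline x_{i+1}\in W.$$
An instruction which, in state $q$, replaces $x$ by $y$ and enters state $q'$ becomes
$$(q,x)\to(q',y),\qquad (q,x)\to(q',\overline y),\qquad\text{or}\qquad (q,x\overline z)\to(q',yz)\quad(z\in\Gamma),$$
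according as the head stays, moves left or moves right. We obtain finitely many *rules* $(q,\ell)\to(q',\ell')$, all with $|\ell|=|\ell'|$. Such a rule takes $(q,u\ell)$ to $(q',u\ell')$ for any $u\in W$. At most one rule applies to each pair $(q,w)$, and none applies when $q=h$. By construction:

**(M1)** If $(q_0,w)$ leads to $(h,w')$, then $w'=u\,\#\,\omega_n\square^j$ for some $u\in W$ and some $n,j$.

**(M2)** For every $n$, some pair $(q_0,w)$ leads to a pair $(h,\#\,\omega_n\square^j)$.

### 3.2. The finite presentation

**Theorem 2.** *Let $C$ be a finitely generated associative or Lie algebra with a recursively enumerable set of defining relations, over a field finitely generated over its prime subfield. Then $C$ embeds in a finitely presented algebra $P$ of the same class so that $P_n\cap C=C_n$ for all $n$.*

*Proof.* The generators of $P$ are:

- the elements $a_1,\dots,a_k$;
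- an element $d_x$ for each $x\in\Gamma\cup\overline\Gamma$;
- an element $g_q$ for each state $q$;
- the $k+3$ entries of a tuple $\mathbf v$, the last of which we call $v$.

For a word $w=x_1\cdots x_n$, write $D_w=\operatorname{ad}d_{x_1}\cdots\operatorname{ad}d_{x_n}$, acting entrywise on tuples. The defining relations are
$$[d_x,a_i]=0,\qquad [d_y,d_{\overline z}]=0\qquad(x\in\Gamma\cup\overline\Gamma,\ \ y,z\in\Gamma,\ \ 1\le i\le k), \tag{4}$$
$$D_\#\mathbf v=\mathbf a,\qquad D_\sigma\mathbf v=\sigma(\mathbf v)\qquad(\sigma\in\Sigma), \tag{5}$$
$$D_\ell\,g_q=D_{\ell'}\,g_{q'}\qquad\text{for each rule }(q,\ell)\to(q',\ell'), \tag{6}$$
$$g_h=v,\qquad g_{q_0}=0. \tag{7}$$
We construct the two homomorphisms required by Lemma 2.

*The homomorphism $\iota:C\to P$.* By (4), $D_w$ depends only on $w\in W$ and commutes with all commands. By (5),
$$D_{\#\omega\sigma}\mathbf v=D_{\#\omega}\,\sigma(\mathbf v)=\sigma(D_{\#\omega}\mathbf v).$$
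Induction on $|\omega|$ gives $D_{\#\omega}\mathbf v=\omega(\mathbf a)$ for every program $\omega$.

Applying $D_u$ to (6) shows that the element $D_wg_q$ does not change when a rule is applied to $(q,w)$. Given $n$, take $w$ and $j$ as in (M2). By (7),
$$0=D_wg_{q_0}=D_{\#\omega_n\square^j}\,g_h=D_{\#\omega_n\square^j}\,v=\operatorname{val}\omega_n.$$
So the relations of $C$ hold in $P$, and $a_i\mapsto a_i$ defines $\iota$.

*The homomorphism $\rho:P\to E$.* Apply Section 1 to $C$ with its degree filtration and to the monoid $W$ of Subsection 3.1. Define a tuple $\mathbf f$ of functions $W\to C$ by
$$\mathbf f(\#\omega)=\omega(\mathbf a)\ \text{ for every program }\omega,\qquad \mathbf f(w)=0\ \text{ for all other }w.$$
Let $f$ be the last entry of $\mathbf f$. For each state $q$, put
$$f_q(w)=\begin{cases}f(w')&\text{if }(q,w)\text{ leads to }(h,w')\text{ in zero or more steps},\\ 0&\text{if }(q,w)\text{ never reaches the state }h.\end{cases}$$
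The entries of $\mathbf f$ lie in $M_1$, by the bound on the degrees in $\omega(\mathbf a)$. The functions $f_q$ also lie in $M_1$, because $|w'|=|w|$. Hence the assignment
$$a_i\mapsto a_i,\qquad d_x\mapsto\partial_x,\qquad \mathbf v\mapsto\mathbf f,\qquad g_q\mapsto f_q$$
sends all generators into $E_1$. We check the relations using (1) and (2).

Relations (4) hold because $\partial_x$ kills $R$ and because $y\overline z=\overline zy$ in $W$.

Since $\#\notin\Sigma$, the tuple $\mathbf f(u\#)$ equals $\mathbf a$ for $u=\varepsilon$ and vanishes otherwise. Also $\mathbf f(u\sigma)=\sigma(\mathbf f(u))$ for every $u\in W$. Indeed, this is the definition if $u=\#\omega$, and both sides are zero for any other $u$. This gives (5).

Relations (6) say that $f_q(u\ell)=f_{q'}(u\ell')$ for all $u$. This holds because the machine is deterministic.

Finally, $f_h=f$ by definition. By (M1), each value of $f_{q_0}$ is zero or has the form $f(u\#\omega_n\square^j)$. The latter vanishes for $u\ne\varepsilon$ by the definition of $\mathbf f$. For $u=\varepsilon$ it equals $\operatorname{val}\omega_n$, which is zero in $C$. This gives (7).

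Thus $\rho$ is well defined, and $\rho\iota$ is the inclusion $C\subset E$. By Lemma 2, $\iota$ is an embedding and $P_n\cap C\subset C_n$. The reverse inclusion holds because the $a_i$ are among the generators of $P$. ∎

### 3.3. Constructive filtrations

As in [BO], let $B$ be given by at most countably many generators and a recursively enumerable set of defining relations. A filtration $\beta$ of $B$ is *constructive* if an algorithm lists the elements of a $\beta$-basis, once each and written in the generators, together with their degrees. In the unital class we may assume that the basis contains $1$.

**Theorem 3.** *Let $\beta$ be a constructive filtration of an associative or Lie algebra $B$, over a field finitely generated over its prime subfield. The following are equivalent:*

1. *$\beta$ is tame;*
2. *$\beta=\alpha\cap B$, where $\alpha$ is a degree filtration of a finitely presented algebra containing $B$;*
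3. *$\beta\sim\alpha\cap B$, where $\alpha$ is a degree filtration of a finitely presented 2-generator algebra containing $B$.*

*The larger algebras are in the class of $B$. In particular, the embeddings are unital in the unital class.*

*Proof.* 1⇒2. Carry out the proof of Proposition 1, giving each listed basis element of degree at least $2$ the first unused name of the required length. Let $Y$ be the resulting generating set of $A\subset E$. For each basis element $b$ we can then compute a polynomial $p_b(Y)$, of degree at most $\deg b$, whose value in $A$ is $b$. In the unital class $p_1=1$.

The multiplication table $b\circ b'=\sum_{b''}\gamma_{bb'}^{b''}\,b''$ is also computable: enumerate the consequences of the relations of $B$ until an equality of this form appears. Therefore
$$C=\Big\langle\, Y\ \Big|\ p_b\circ p_{b'}=\sum_{b''}\gamma_{bb'}^{b''}\,p_{b''}\ \text{ for all basis elements }b,b'\Big\rangle$$
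has a recursively enumerable set of defining relations.

The linear map $b\mapsto p_b$ is a homomorphism $B\to C$ taking $B_n$ into $C_n$. Its composition with the natural map $C\to A\subset E$ is the inclusion of $B$. By Lemma 2, $B$ embeds in $C$ and $C_n\cap B=B_n$. Now apply Theorem 2 to $C$.

2⇒3. Let $P\supset B$ be finitely presented, and apply Proposition 2 to $P$. Formulas (3) express the generators of $P$ as polynomials in $\theta$ and $y$ of degree at most $t$. Substitute these polynomials into the finitely many relations of $P$, and let $P'$ be the algebra with generators $\theta,y$ and the resulting relations. The natural maps $P\to P'\to E$ satisfy the hypotheses of Lemma 2. Hence $P$ embeds in $P'$ and $P'_n\cap P\subset P_n\subset P'_{tn}$. Intersecting with $B$ gives 3.

3⇒1. This follows from Theorem 1. ∎

## References

[AAJZ] A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, *Algebras and semigroups of locally subexponential growth*, arXiv:1703.08733.

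[BO] Yu. Bahturin, A. Olshanskii, *Filtrations and distortion in infinite-dimensional algebras*, J. Algebra 327 (2011), 251–291. Theorem numbers refer to arXiv:1002.0015.

[Be] V. Ya. Belyaev, *Subrings of finitely presented associative rings*, Algebra i Logika 17 (1978), 627–638.

[Bo] L. A. Bokut', *Unsolvability of the equality problem and subalgebras of finitely presented Lie algebras*, Math. USSR-Izv. 6 (1972), 1153–1199.

[Ch] E. Chibrikov, *On some embedding of recursively presented Lie algebras*, arXiv:1101.4415.

[Hi] G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. London Ser. A 262 (1961), 455–475.

[KS] O. G. Kharlampovich, M. V. Sapir, *Algorithmic problems in varieties*, Internat. J. Algebra Comput. 5 (1995), 379–602.

[K1] G. P. Kukin, *On the equality problem for Lie algebras*, Sibirsk. Mat. Zh. 18 (1977), 1194–1197.

[K2] G. P. Kukin, *Subalgebras of finitely presented Lie algebras*, Algebra i Logika 18 (1979), 311–327.

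[Ma] A. I. Malcev, *On a representation of nonassociative rings*, Uspekhi Mat. Nauk 7 (1952), 181–185.

[Mu] V. L. Murskii, *Isomorphic embeddability of a semigroup with an enumerable set of defining relations into a finitely presented semigroup*, Mat. Zametki 1 (1967), 217–224.

[NN] B. H. Neumann, H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 34 (1959), 465–479.

[Ol] A. Yu. Olshanskii, *On subgroup distortion in finitely presented groups*, Sb. Math. 188 (1997), 1617–1664.

[PRS] V. M. Petrogradsky, Yu. P. Razmyslov, E. O. Shishkin, *Wreath products and Kaluzhnin–Krasner embedding for Lie algebras*, Proc. Amer. Math. Soc. 135 (2007), 625–636.

[Sh] A. I. Shirshov, *On free Lie rings*, Mat. Sb. 45 (1958), 113–122.

[Si] L. A. Simonian, *On extensions of Lie algebras*, arXiv:1107.1449.
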